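\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{HTC}{Hadamard's Three Circles Theorem}
\numberwithin{equation}{section}

\newcommand{\Bq}{{\mathcal B}_q}
\newcommand{\Pz}{{\mathcal P}^0}
\newcommand{\Pinf}{{\mathcal P}^\infty}

\begin{document}

\title[Real crossings of $q$-plane Potts zeros]{Real Crossings of the $q$-Plane Potts Zeros on Diamond Hierarchical Graphs: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chang, Roeder and Shrock on the real points of $\Bq(v_0)$, the continuous accumulation locus of the $q$-plane zeros of the Potts partition function on the Diamond Hierarchical Lattice. For the ferromagnet there are exactly two such points. For the antiferromagnet there are infinitely many, and the smallest, the largest and a limit point are explicit. The original proof uses Montel's theorem, the density of repelling cycles and the theory of active parameters. We replace these by one application of the three circles theorem, and we obtain the required facts about real orbits from two algebraic identities.
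\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We study the points at which the zeros in $q$ of the Potts partition function $Z(D_m,q,v_0)$ approach the real axis as $m\to\infty$. The Diamond Hierarchical Graph $D_0$ is a single edge, whose ends we call terminals, and $D_{m+1}$ arises from $D_m$ when two parallel paths of length two are substituted for each edge. The temperature variable $v_0$ is fixed. It lies in $[-1,0)$ for the antiferromagnet and in $(0,\infty)$ for the ferromagnet, and $v_0=-1$ gives the chromatic polynomial.

These graphs admit an exact renormalization group (RG) transformation, which Derrida, De Seze and Itzykson \cite{ddi} used to study zeros in the temperature plane. In the $q$ plane, Chio and Roeder \cite{rr} constructed the limiting measure of the chromatic zeros. Chang, Roeder and Shrock \cite{crs} then proved the two theorems on real crossings that appear below as Theorems \ref{THM:AFM} and \ref{THM:FM}. Chang and Shrock \cite{cs} have since computed chromatic crossings for other hierarchical graphs by the same RG method. We know of no proof of the two theorems other than the one in \cite{crs}.

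That proof has a complex part and a real part. The complex part shows that active parameters are non-isolated limits of zeros, using Montel's three-value theorem and the density of repelling cycles in the Julia set. The real part orders the critical points, pole and fixed points of the RG map, shows that the positive fixed point is repelling, and divides the antiferromagnetic range at $v_0=-8/9$.

Our proof needs none of these steps. Its main point is a comparison of two rates. In the high-temperature region the effective coupling of $D_m$ is at most $\theta^{2^m}$, with $\theta<1$. On a zero-free disc, the logarithm of a suitable ratio of factors of the partition function is only $O(4^m)$. By the three circles theorem the decay then spreads across the disc, so a zero-free disc cannot contain a boundary point of the high-temperature region. It remains to decide which real $q$ lie in that region, and monotonicity is enough for this.

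Several ingredients come from earlier work. The principle that decay spreads through a zero-free region goes back at least to Penrose and Lebowitz \cite{pl}. It is related to Barvinok's interpolation method \cite{barvinok} and appears in recent form in Gamarnik \cite{gamarnik} and Regts \cite{regts}. The expression of the RG map as the second iterate of a quadratic rational map is known \cite{yangzeng,cs}. Invariant sets like our interval $[-1,w]$ were used by Jackson and Sokal \cite{js} and by Bencs, Huijben and Regts \cite{bhr}. From \cite{crs} we keep the two regions $\Pz$ and $\Pinf$, and the idea of finding poles by the intermediate value theorem. No result of these papers is assumed.

Section \ref{background} derives the RG transformation, and Section \ref{complex} relates it to the zeros. Sections \ref{afm} and \ref{fm} state the theorems for the antiferromagnet and the ferromagnet. Both are proved in Section \ref{proofs}, and Section \ref{conclusions} records what the argument adds to them.

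\section{Graph-Theoretic Background and the RG Transformation}\label{background}

Fix a real number $v_0\ge-1$ with $v_0\ne0$. We use the Fortuin--Kasteleyn form \cite{fk} of the partition function,
\begin{equation}\label{cluster}
Z_m(q)=Z(D_m,q,v_0)=\sum_{G'\subseteq D_m}q^{k(G')}v_0^{e(G')},
\end{equation}
where the spanning subgraph $G'$ has $k(G')$ components and $e(G')$ edges. Call $q$ a \emph{limit of zeros} if each of its neighborhoods contains a zero of $Z_m$ for infinitely many $m$. The limits of zeros form a closed set. As in the proof of \cite[Lemma 5.3]{crs}, the continuous accumulation locus $\Bq(v_0)$ consists of the non-isolated points of this set.

Write $Z_m=q^2A_m+qB_m$, where $qB_m$ collects the subgraphs that connect the two terminals and $q^2A_m$ collects the others. Put $P_m=Z_m/q=qA_m+B_m$. Since $D_m$ is connected and has $4^m$ edges, the polynomials $P_m$ and $B_m$ have degree at most $4^m$.

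Joining two copies of a two-terminal graph in series replaces $(A,B)$ by $(qA^2+2AB,\,B^2)$. Joining them in parallel replaces it by $(A^2,\,2AB+B^2)$. The graph $D_{m+1}$ is obtained from $D_m$ by these two operations in turn. Thus $(A_0,B_0)=(1,v_0)$ and
\begin{equation}\label{rec}
A_{m+1}=S_m^2,\qquad B_{m+1}=2S_mB_m^2+B_m^4,\qquad\text{where}\quad S_m=qA_m^2+2A_mB_m.
\end{equation}
Since $qS_m+B_m^2=P_m^2$, it follows that
\begin{equation}\label{fourth}
Z_{m+1}=P_m^4+(q-1)B_m^4.
\end{equation}

If $A_{m+1}=B_{m+1}=0$, then $S_m=0$, so $B_m=0$, so $qA_m^2=0$. By induction, $A_m$ and $B_m$ have no common zero $q\ne0$. If $v_0>0$, both are also positive at $q=0$. Let $\Lambda=\mathbb C$ if $v_0>0$, and $\Lambda=\mathbb C\setminus\{0\}$ if $v_0<0$. The \emph{effective coupling} $v_m=B_m/A_m$ is then a continuous map from $\Lambda$ to the Riemann sphere, and on $\Lambda$
\begin{equation}\label{zeros}
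P_m(q)=0\quad\Longleftrightarrow\quad v_m(q)=-q.
\end{equation}
By (\ref{rec}), $v_m(q)=F_q^m(v_0)$ is the orbit of $v_0$ under the RG transformation
\begin{equation}\label{F}
F_q(v)=\frac{v^2(2q+4v+v^2)}{(q+2v)^2}=\Big(1+\frac{v^2}{q+2v}\Big)^2-1.
\end{equation}

\section{Results from Complex Analysis}\label{complex}

The high- and low-temperature regions are the disjoint sets
\[
\Pz=\{q\ne0: v_m(q)\to0\},\qquad \Pinf=\{q\in\Lambda: v_m(q)\to\infty\}.
\]

\begin{lemma}\label{LEM:BASINS}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that $q_0\ne0$ and that a subsequence of $v_m(q_0)$ tends to $0$. Then there are $\theta\in(0,1)$ and a neighborhood of $q_0$ on which $|v_m|\le\theta^{2^m}$ for all large $m$. In particular, $q_0\in\Pz$.
\item[(ii)] The sets $\Pz$ and $\Pinf$ are open and disjoint from $\Bq(v_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{F}) there is $C\ge1$ such that $|F_q(v)|\le C|v|^2$ whenever $|v|\le1/C$ and $q$ is near $q_0$. Choose $k$ with $C|v_k(q_0)|<1/2$. This inequality persists near $q_0$, and induction gives $C|v_m|\le2^{-2^{m-k}}$ there for all $m\ge k$. This proves (i).

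Since $1/F_q(1/w)=w^2(2+qw)^2/(1+4w+2qw^2)$, the same argument applies to $1/v_m$ near any point of $\Pinf$, including $q=0$. So both sets are open, and the convergence on them is locally uniform. By (\ref{zeros}), each of their points has a neighborhood in which $P_m$ has no zeros for all large $m$. The only possible limit of zeros in that neighborhood is $0$, which is then isolated.
\end{proof}

To produce zeros we use the following consequence of the maximum principle \cite[Chapter VI, \S3]{conway}.

\begin{HTC}
Let $0<\delta<r$, let $h$ be holomorphic on a neighborhood of the disc $|z-z_0|\le2r$, and put $M(t)=\max_{|z-z_0|\le t}|h(z)|$. Then $M(r)\le M(\delta)^\alpha M(2r)^{1-\alpha}$, where $\alpha=\log2/\log(2r/\delta)\in(0,1)$.
\end{HTC}

\begin{proposition}\label{PROP:BOUNDARY}
Let $q_*\ne0,1$ be a boundary point of $\Pz$. Then each neighborhood $U$ of $q_*$ contains a zero of $Z_m$ for all large $m$.
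\end{proposition}

\begin{proof}
Suppose that $Z_{m+1}$ has no zero in $U$ for infinitely many $m$, and consider only large $m$ of this kind. Substitute $q=1-z^4$ and choose $z_*$ with $q_*=1-z_*^4$. The substitution is continuous and open. Hence there are $r>0$ and $z_0$ such that
\[
|z_0-z_*|<r,\qquad 1-z_0^4\in\Pz,\qquad 1-z^4\in U\ \text{ on the disc }\Delta=\{|z-z_0|<3r\}.
\]
By (\ref{fourth}), $Z_{m+1}=P_m^4-z^4B_m^4$. Its factors $P_m\pm zB_m$ are therefore polynomials in $z$, of degree $O(4^m)$, with no zeros in $\Delta$. So there is a holomorphic function $h_m$ on $\Delta$ with
\begin{equation}\label{ratio}
e^{h_m}=\frac{P_m+zB_m}{P_m-zB_m}=\frac{q+(1+z)v_m}{q+(1-z)v_m}.
\end{equation}

By Lemma \ref{LEM:BASINS}(i), the right side is $1+O(\theta^{2^m})$ on a fixed disc $|z-z_0|\le\delta$ with $\delta<r$. Choose the branch of $h_m$ for which
\[
h_m=O(\theta^{2^m})\qquad\text{on } |z-z_0|\le\delta.
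\]
The derivative $h_m'$ is a sum of $O(4^m)$ terms $\pm1/(z-\zeta)$ with $\zeta\notin\Delta$. Each has modulus at most $1/r$ when $|z-z_0|\le2r$. Integrating from $z_0$ gives
\[
h_m=O(4^m)\qquad\text{on } |z-z_0|\le2r.
\]
The three circles theorem now yields $h_m(z_*)=O(\theta^{\alpha2^m}4^m)$, which tends to $0$.

At $z=z_*$, the right side of (\ref{ratio}) is a M\"obius transformation of $v_m(q_*)$, with determinant $2z_*q_*\ne0$, and this transformation takes $0$ to $1$. Hence $v_m(q_*)\to0$ along our subsequence, and $q_*\in\Pz$ by Lemma \ref{LEM:BASINS}(i). This is impossible for a boundary point of the open set $\Pz$.
\end{proof}

\begin{corollary}\label{COR:CROSSING}
If every punctured disc about $q_*\in\mathbb C$ meets both $\Pz$ and its complement, then $q_*\in\Bq(v_0)$.
\end{corollary}

\begin{proof}
A punctured disc about $q_*$ is connected, so it contains a boundary point of $\Pz$. If the disc is small, that point is neither $0$ nor $1$, and so it is a limit of zeros. Thus $q_*$ is a non-isolated limit of zeros.
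\end{proof}

\section{Real Crossings for the Potts Antiferromagnet}\label{afm}

For $-1\le v_0<0$, define
\begin{equation}\label{qinf}
q_c=-v_0\big(2+\sqrt{-v_0}\,\big),\qquad
q_\infty=\begin{cases}
32/27 & \text{if } -1\le v_0\le-8/9,\\
-v_0\big(1+\sqrt{1+v_0}\,\big) & \text{if } -8/9\le v_0<0.
\end{cases}
\end{equation}
The first two parts of the next theorem are \cite[Theorem 7.1]{crs}. The third is the additional chromatic crossing found in \cite[Section 6]{crs}.

\begin{theorem}\label{THM:AFM}
Let $-1\le v_0<0$.
\begin{itemize}
\item[(i)] The set $\Bq(v_0)\cap\mathbb R$ contains $0$ and $q_c$ and is contained in $[0,q_c]$.
\item[(ii)] It contains $q_\infty$, together with a sequence of points decreasing strictly to $q_\infty$.
\item[(iii)] If $v_0=-1$, it contains the real root $q_1=1.63889\ldots$ of $q^3-5q^2+11q-9$.
\end{itemize}
\end{theorem}

For the chromatic polynomial, $q_c=3$ and $q_\infty=32/27$.

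\section{Real Crossings for the Potts Ferromagnet}\label{fm}

For $v\ge-1$, define
\[
q_\pm(v)=\big(-1\pm\sqrt{1+v}\,\big)v.
\]
We have $q_-(v)<0<q_+(v)$ when $v>0$, and $q_+(v)\le q_-(v)$ when $v<0$. The following is \cite[Theorem 8.1]{crs}.

\begin{theorem}\label{THM:FM}
If $v_0>0$, then $\Bq(v_0)\cap\mathbb R=\{q_-(v_0),\,q_+(v_0)\}$.
\end{theorem}

\section{Proofs of the Two Theorems}\label{proofs}

\subsection{Setup and a lemma on real orbits}

From now on $q$ is real. By (\ref{F}), $F_q$ maps the extended interval $[-1,+\infty]$ continuously into itself. The first of our two identities is
\begin{equation}\label{drift}
F_q(v)-v=\Big(\frac{v}{q+2v}\Big)^2\psi_q(v),\qquad
\psi_q(v)=v^2-2q-\frac{q^2}{v}=-\frac{(q-q_-(v))(q-q_+(v))}{v}.
\end{equation}
A monotone orbit in $[-1,+\infty]$ converges to a fixed point, that is, to $0$, to $\infty$, or to a zero of $\psi_q$.

\begin{lemma}\label{LEM:REAL}
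\leavevmode
\begin{itemize}
\item[(i)] If $q<0$ and $-1\le v\le0$, then $F_q^m(v)\to0$.
\item[(ii)] Let $v>0$. Then $F_q^m(v)\to\infty$ if $q_-(v)<q<q_+(v)$, and $F_q^m(v)\to0$ if $q<q_-(v)$ or $q>q_+(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $-1\le v<0$, all three terms of $\psi_q(v)$ are positive, and $2q+4v+v^2<0$. Hence $v<F_q(v)<0$, and the orbit increases to $0$.

(ii) The function $\psi_q$ is increasing on $(0,\infty)$. In the first case $\psi_q(v)>0$, so $\psi_q>0$ on $[v,\infty)$ and the orbit increases to $\infty$, possibly reaching it through the pole.

In the second case $q\ne0$ and $\psi_q<0$ on $(0,v]$. This interval does not contain the pole, because $\psi_q(-q/2)=q^2/4>0$. So the orbit decreases as long as it is positive. It either tends to $0$ or enters $[-1,0]$. By (\ref{F}) the latter requires $q<0$, and then (i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{THM:FM}}

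By Lemma \ref{LEM:REAL}(ii), the interval $(q_-(v_0),q_+(v_0))$ lies in $\Pinf$, and the two open rays outside it lie in $\Pz$. Lemma \ref{LEM:BASINS}(ii) excludes all of these points from $\Bq(v_0)$. Corollary \ref{COR:CROSSING} applies to the two endpoints. \qed

\subsection{Proof of Theorem \ref{THM:AFM}}

\subsubsection*{Step 1: the largest crossing}
For $q>-2v_0$, put $u=v_0^2/(q+2v_0)>0$. Then $v_1=(1+u)^2-1>0$ and $q_+(v_1)=u^2(u+2)$. Since $u$ decreases with $q$, the difference $q_+(v_1)-q$ is strictly decreasing. It vanishes at $q=q_c$, where $u=\sqrt{-v_0}$. Applying Lemma \ref{LEM:REAL}(ii) to $v_1$, we obtain
\[
(-2v_0,q_c)\subset\Pinf,\qquad (q_c,\infty)\subset\Pz.
\]
Also $(-\infty,0)\subset\Pz$ by Lemma \ref{LEM:REAL}(i). Corollary \ref{COR:CROSSING} and Lemma \ref{LEM:BASINS}(ii) show that $q_c\in\Bq(v_0)$ and that $\Bq(v_0)\cap\mathbb R\subset[0,q_c]$.

\subsubsection*{Step 2: the smallest crossing}
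For $0\le s\le1$ we have $q_-(s^2-1)=(1-s)(1+s)^2$. This increases to $32/27$ at $s=1/3$ and decreases afterwards. The two cases of (\ref{qinf}) therefore combine to
\begin{equation}\label{max}
q_\infty=\max_{v_0\le v\le0}q_-(v).
\end{equation}

Let $0<q\le q_\infty$. Since $q_-(0)=0$, there is $w\in[v_0,0)$ with $q_-(w)=q$. With $s=\sqrt{1+w}<1$ we have $q=-w(1+s)=(1-s)(1+s)^2\ge1-s$. Our second identity is
\[
F_q=T_q\circ T_q,\qquad\text{where}\quad T_q(v)=(1+q/v)^2-1.
\]
For $-1\le v\le w$,
\[
-s=1+q/w\le1+q/v\le1-q\le s.
\]
So $T_q$, and hence $F_q$, maps $[-1,w]$ into $[-1,s^2-1]=[-1,w]$. This interval contains $v_0$, and $w=-q/(1+s)<-q/2$. Consequently
\begin{equation}\label{trap}
v_m(q)<-q/2\qquad\text{for all } m\ge0 \text{ and } 0<q\le q_\infty.
\end{equation}
In particular, $(0,q_\infty]$ is disjoint from $\Pz$. Since $(-\infty,0)\subset\Pz$, Corollary \ref{COR:CROSSING} gives $0\in\Bq(v_0)$. This completes the proof of (i).

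\subsubsection*{Step 3: infinitely many crossings}
Take any $b>q_\infty$. By (\ref{drift}) and (\ref{max}), $\psi_b>0$ on $[v_0,0)$. If $v_m(b)<-b/2$ for all $m$, this orbit would increase to a zero of $\psi_b$ in $[v_0,0)$, and there is none. So $v_m(b)\ge-b/2$ for some $m$.

The functions $v_m$ and $v_{m+1}$ map $[q_\infty,b]$ continuously into $[-1,+\infty]$. By (\ref{trap}) and the intermediate value theorem, $v_m(q')=-q'/2$ for some $q'\in(q_\infty,b]$. Then $v_{m+1}(q')=+\infty$, whereas $v_{m+1}(q_\infty)<0$. Hence $v_{m+1}(q'')=0$ for some $q''\in(q_\infty,q')$. We have found
\[
q_\infty<q''<q'\le b,\qquad q''\in\Pz,\qquad q'\in\Pinf.
\]
Let $q_*=\sup(\Pz\cap[q'',q'])$. Because $\Pz$ and $\Pinf$ are open and disjoint, $q_*<q'$ and $q_*\notin\Pz$. Points of $\Pz$ thus approach $q_*$ from the left, while $(q_*,q']$ is disjoint from $\Pz$. By Corollary \ref{COR:CROSSING}, $q_*\in\Bq(v_0)\cap(q_\infty,b)$. Letting $b$ decrease to $q_\infty$ gives the required sequence, and its limit $q_\infty$ lies in the closed set $\Bq(v_0)$. This proves (ii).

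\subsubsection*{Step 4: the cubic root}
Let $v_0=-1$ and $3/2<q<2$. Then $v_1=(2q-3)/(2-q)^2>0$ and $\sqrt{1+v_1}=(q-1)/(2-q)$, so
\[
q_+(v_1)-q=\frac{(2q-3)^2}{(2-q)^3}-q=\frac{(q-1)(q^3-5q^2+11q-9)}{(2-q)^3}.
\]
The cubic is increasing on $\mathbb R$, negative at $3/2$ and positive at $2$. Lemma \ref{LEM:REAL}(ii) gives $(3/2,q_1)\subset\Pz$ and $(q_1,2)\subset\Pinf$, and Corollary \ref{COR:CROSSING} proves (iii). \qed

\section{Conclusions}\label{conclusions}

Both theorems follow from the factorization of (\ref{fourth}), the three circles theorem and the monotonicity of real orbits. The argument also gives two small additions to \cite{crs}.

First, Proposition \ref{PROP:BOUNDARY} produces zeros for all large $m$, and Lemma \ref{LEM:BASINS} excludes zeros of $Z_m/q$ for all large $m$. The theorems therefore remain true if ``infinitely many $m$'' is replaced by ``all large $m$'' in the definition of a limit of zeros.

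Second, for the ferromagnet the proof covers $q=0$, where the degree of $F_q$ drops and which lies outside the parameter space used in \cite{crs}. This common zero of all the $Z_m$ is an isolated limit of zeros, so it does not belong to $\Bq(v_0)$.

\end{document}
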